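\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Flat evidence and the product problem\\ for Scott domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space is {\em Scott-domain representable} if it is the space of maximal elements of a bounded complete continuous dcpo. The product problem asks whether the factors of such a space are again of this kind, as they are known to be when bounded completeness is dropped. We show in ZFC that they need not be. Our method comes from the neighborhood semantics of evidence, where general models are turned into intended ones by labeling worlds with functions. We prove a topological representation theorem of this type, which characterizes the zero-dimensional factors of cocompact spaces. We then construct a zero-dimensional Moore space $X$ and a space $Z$ such that $Z$ and $X\times Z$ are represented by algebraic Scott domains, while $X$ is not Scott-domain representable, cocompact or base-compact. Finally, a simpler labeling shows that subcompactness does not pass to factors either.
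\end{abstract}

\section{Introduction}

Domain theory describes the points of a space through partial information about them. Pieces of information are ordered by strength, and the points reappear as the maximal elements. A space that arises in this way from a continuous dcpo is called {\em domain representable} \cite{BL06}. Often one also wants compatible pieces of information to have a least common strengthening, as overlapping closed intervals do on the real line. The dcpo is then a {\em Scott domain}, and the space is {\em Scott-domain representable}. Both notions are completeness properties. They are close relatives of the four ``Amsterdam properties'' that de Groot and his colleagues introduced in their study of the Baire category theorem (cf.\ \cite{dG,AGM,AL,BL09}).

Bennett and Lutzer asked whether representability of a product $X\times Z$ implies representability of $X$ (see \cite{BL09,XSZ}). For arbitrary domains it does: \"Onal and Vural \cite{OV} proved that domain representability passes even to retracts. Xi, Shen and Zhao \cite{XSZ} recently returned to the question, and pointed to the product problem for Scott domains as the case still to be solved. The closest negative result that we know is due to Bennett and Lutzer \cite{BL08}. Building on examples of Tall \cite{Tall} and Mi\v{s}kin, they found a Scott-domain representable Moore space with a closed $G_\delta$-subspace that is not Scott-domain representable. But closed subspaces can lose properties that factors retain. For instance, every completely regular space is a closed subspace of a domain representable one \cite{BL06}.

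In this paper we solve the product problem with an idea from epistemic logic. Van Benthem, Fern\'andez-Duque and Pacuit \cite{BFP} model an agent's evidence as a family of sets of worlds. Maximal subfamilies with the finite intersection property are {\em scenarios}, and in the {\em flat} case each scenario is true at some world. Besides intended models, where belief and plausibility are computed from the evidence, they use general models, where these are supplied as extra data. Their representation theorem removes the extra data. It replaces each world by many copies labeled with functions, cuts down evidence sets by prescribing part of the label, and then reads the scenarios off the labels.

Our first contribution is a representation theorem of this kind for topological spaces. The intended structures are flat bases, which are closely tied to Scott domains. The general structures are {\em flat pair bases}, in which each piece of evidence comes with a margin of error, and a consistent body of evidence need only be true up to these margins. We show that, for zero-dimensional $X$, the margins can be eliminated in a product $X\times Z$, where $Z$ is a space of labeling functions. One ingredient beyond \cite{BFP} is needed. We must attach small patches to the evidence sets, so that consistent families acquire common points, and the labels must keep these patches from creating new families without common points.

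Our second contribution is a space that has a flat pair base, but in which the margins cannot be eliminated. Together, the two results give a negative answer to the product problem for Scott domains (Theorem \ref{main}). The same example works for three of the Amsterdam properties. For the fourth, subcompactness, we combine another labeling with an example of Fleissner and Yengulalp \cite{FY15}.

\medskip

Section \ref{bases} introduces the two kinds of structure, and Section \ref{domains} relates them to domains. The representation theorem is proved in Section \ref{representation}. Sections \ref{combinatorics} and \ref{example} construct the counterexample and derive the main theorem. Section \ref{subcompact} treats subcompactness, and Section \ref{conclusion} lists some remaining questions.

\section{Evidence in topological spaces}\label{bases}

All spaces are non-empty, regular and $T_1$, apart from dcpos with their Scott topology. A space is {\em zero-dimensional} if it has a base of clopen sets. We abbreviate `finite intersection property' to {\em fip}.

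\subsection{Flat bases}

\begin{definition}
A family $\E$ of sets is {\bf flat} if each non-empty subfamily with the fip has a common point. A {\bf scenario} is a maximal subfamily of $\E$ with the fip.

An {\bf evidence base} for a space $X$ is a family $\E$ of non-empty subsets such that, whenever $G$ is open and $x\in G$, some $E\in\E$ has $x\in\Int E$ and $E\subseteq G$. The space $X$ is {\bf flat} if it has a flat evidence base of clopen sets.\footnote{Spaces of this kind occur in algebra as minimal prime spectra; cf.\ \cite{Hochster}.}
\end{definition}

Note that the members of an evidence base need not be open. The Amsterdam properties can now be stated as follows.

\begin{definition}
A space is
\begin{enumerate}
\item {\bf cocompact} if it has a flat evidence base of closed sets;
\item {\bf regularly cocompact} if it has a base of non-empty open sets whose closures form a flat family;
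\item {\bf base-compact} if it has a base of non-empty open sets such that, for each non-empty subfamily with the fip, the closures have a common point;
\item {\bf subcompact} if it has a base of non-empty open sets in which each regular filter base has a common point. Here a non-empty family $\mathcal F$ is a {\em regular filter base} if for $U,U'\in\mathcal F$ there is $U''\in\mathcal F$ with $\overline{U''}\subseteq U\cap U'$.
\end{enumerate}
\end{definition}

A flat space has all four properties, and a regularly cocompact space is cocompact.

\subsection{From intended structures to general ones}

A retraction may move a common point of several evidence sets out of those sets, though not far out. This suggests recording a margin of error for each of them.

\begin{definition}
A {\bf pair base}\footnote{Pair bases go back to Ceder \cite{Ceder}, who used them for a different purpose.} for $X$ is a set $Q$ of pairs $q=(V_q,O_q)$ of non-empty open sets with $V_q\subseteq O_q$ such that, whenever $G$ is open and $x\in G$, some $q\in Q$ has $x\in V_q$ and $O_q\subseteq G$. It is {\bf clopen} if each $V_q$ is clopen.

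A non-empty set $S\subseteq Q$ is {\bf consistent} if $\{V_q:q\in S\}$ has the fip. We say that $Q$ is {\bf flat} if $\bigcap_{q\in S}O_q\neq\varnothing$ for all consistent $S$. It {\bf has isolated witnesses} if, for all consistent $S$, either $\bigcap_{q\in S}V_q\ne\varnothing$ or $\bigcap_{q\in S}O_q$ contains an isolated point of $X$.
\end{definition}

\begin{lemma}\label{pairs}
\begin{enumerate}
\item A space that has a flat evidence base, or is base-compact, has a flat pair base.
\item If $Y$ has a flat pair base, then so does every retract of $Y$.
\item A zero-dimensional space with a flat pair base has a clopen flat pair base.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, given a flat evidence base $\E$, take all pairs $(\Int E,G)$ where $E\in\E$ has non-empty interior and $G\supseteq E$ is open. Given a base witnessing base-compactness, take all $(U,G)$ where $U$ is in the base and $G\supseteq\overline U$ is open.

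For the second, let $Q$ be a flat pair base for $Y$ and $\rho:Y\to X$ a retraction. Take all $(V_q\cap X,G)$ where $V_q$ meets $X$ and $G\supseteq\rho[O_q]$ is open in $X$. This is a pair base, by continuity of $\rho$. A consistent set of these pairs comes from a consistent $S\subseteq Q$, and the image of a point of $\bigcap_{q\in S}O_q$ lies in all the corresponding sets $G$.

For the third, take all $(V,O_q)$ with $V$ a non-empty clopen subset of $V_q$.
\end{proof}

\section{Evidence and domains}\label{domains}

We next recall the order-theoretic side (see \cite{Gierz} for details). A {\em dcpo} is a poset $P$ in which directed sets have suprema. One writes $p\ll y$ if every directed set with supremum above $y$ has a member above $p$. The dcpo is {\em continuous} if each $y$ is the directed supremum of the elements $p\ll y$, and {\em algebraic} if each $y$ is a directed supremum of elements $p$ with $p\ll p$. An upper set is {\em Scott open} if it meets every directed set whose supremum it contains. In a continuous dcpo, the sets $\{y:p\ll y\}$ form a base for this topology.

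\begin{definition}
A {\bf Scott domain} is a continuous dcpo in which any two elements with an upper bound have a least upper bound.\footnote{As in \cite{BL08}, there is no countability assumption. Some authors also require algebraicity or a least element. Our main theorem holds on these readings too.} A space is {\bf domain representable} if it is homeomorphic to the set $\Max(P)$ of maximal elements of a continuous dcpo $P$, with the relative Scott topology. It is {\bf Scott-domain representable} if $P$ can be taken to be a Scott domain.
\end{definition}

The connection with flatness is known; a full bitopological account is given by Kopperman, K\"unzi and Waszkiewicz \cite{KKW}. We prove the two facts that we need.

\begin{lemma}\label{scott}
\begin{enumerate}
\item A flat space is represented by an algebraic Scott domain with a least element.
\item A Scott-domain representable space has a flat evidence base.
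\end{enumerate}
\end{lemma}

\begin{proof}
Let $\E$ be a flat clopen base for $X$. Let $P$ consist of all subfamilies of $\E$ with the fip, including the empty one, ordered by inclusion. Since $P$ is closed under subsets and directed unions, it is an algebraic Scott domain. Its Scott topology is generated by the sets $\{\mathcal X\in P:E\in\mathcal X\}$ with $E\in\E$, and its maximal elements are the scenarios. For $x\in X$, the family $\E[x]=\{E\in\E:x\in E\}$ is a scenario, because a closed set that omits $x$ is disjoint from some member of $\E[x]$. By flatness there are no other scenarios. Thus $x\mapsto\E[x]$ is a bijection onto $\Max(P)$. It matches each $E\in\E$ with the corresponding generating set, so it is a homeomorphism.

Now let $P$ be any Scott domain, and put $E_p=\{x\in\Max(P):p\le x\}$. By Zorn's lemma these sets are non-empty. If $G$ is Scott open and $x\in G$ is maximal, there is $p\in G$ with $p\ll x$, and $E_p$ is a neighborhood of $x$ in $\Max(P)$ contained in $G$. Suppose that $\{E_p:p\in S\}$ has the fip. Then the non-empty finite subsets of $S$ are bounded, so they have suprema. These form a directed set, and a maximal element above its supremum lies in $E_p$ for all $p\in S$.
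\end{proof}

By Lemmas \ref{pairs} and \ref{scott}, every factor of a Scott-domain representable space has a flat pair base. So any counterexample to the product problem must carry one of our general structures.

\section{Representing pair bases}\label{representation}

Throughout this section, until the statement of Theorem \ref{rep}, we fix a space $X$ with a clopen flat pair base $Q$. We shall define a space $Z$ of labeling functions and a flat evidence base for $X\times Z$. The projection onto $X$ is a continuous open surjection, and it plays the part of the $p$-morphism in \cite{BFP}.

Let $\mu=|Q|+\aleph_0$, and let $L$ be a set of $2^\mu$ {\em labels}.

\begin{definition}
Let $\Lambda=Q\cup Q^*$, where $Q^*=\{q^*:q\in Q\}$ is a disjoint copy of $Q$. A {\bf position} is a subset of $\Lambda$ with one or two elements. For $H\subseteq\Lambda$, let $\Pi(H)$ be the set of positions that meet $H$.

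The space $Z$ consists of all functions $z:\Pi(\Lambda)\to L$. For a partial function $c$ from $\Pi(\Lambda)$ to $L$, write $[c]=\{z\in Z:c\subseteq z\}$. The basic open sets of $Z$ are the sets $[c]$ where $c$ has domain $\Pi(H)$ for some finite $H$.
\end{definition}

One may picture $\Pi(\{p\})$ as a line of positions. A basic open set prescribes all labels on finitely many lines, and any two lines cross. Every set $[c]$ is closed, whatever the domain of $c$. Moreover, the family of all these sets is flat, since pairwise compatible partial functions have a common extension. In particular, $Z$ is a flat space.

\begin{definition}
A {\bf tag} is a triple $e=(q_e,F_e,c_e)$ such that
\begin{enumerate}
\item $q_e\in Q$ and $F_e$ is a finite subset of $Q$;
\item for each $p\in F_e$, either $O_{q_e}\subseteq V_p$ or $O_{q_e}\cap V_p=\varnothing$; and
\item $c_e:\Pi(H_e)\to L$, where $H_e=\{q_e\}\cup F_e\cup\{p^*:p\in F_e\}$.
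\end{enumerate}
We write $V_e,O_e$ for $V_{q_e},O_{q_e}$. The {\bf core} of $e$ is the clopen set $M_e=V_e\times[c_e]$.
\end{definition}

\begin{lemma}\label{small}
If $G$ is a neighborhood of $(x,z)$ in $X\times Z$, there is a tag $e$ with $(x,z)\in M_e$ and $O_e\times[c_e]\subseteq G$.
\end{lemma}

\begin{proof}
Choose an open $G'\ni x$ and a finite $F\subseteq Q$ such that $G'\times[z\res\Pi(H)]\subseteq G$, where $H=F\cup\{p^*:p\in F\}$. Since the sets $V_p$ are clopen, we may assume that $G'$ is contained in or disjoint from each $V_p$ with $p\in F$. Pick $q$ with $x\in V_q$ and $O_q\subseteq G'$, and let $e=(q,F,z\res\Pi(H\cup\{q\}))$.
\end{proof}

The cores are thus a base, but there is no reason for it to be flat. We next select a point for each family of cores that ought to have one.

Call a non-empty set $\sigma$ of tags {\em coherent} if $\{M_e:e\in\sigma\}$ has the fip. In this case, $\{q_e:e\in\sigma\}$ is consistent, and $c_\sigma=\bigcup_{e\in\sigma}c_e$ is a function with domain $\Pi(H_\sigma)$, where $H_\sigma=\bigcup_{e\in\sigma}H_e$. The set $\sigma$ is determined by $c_\sigma$ together with $\{(q_e,F_e):e\in\sigma\}$. Hence there are at most $(2^\mu)^\mu\cdot2^\mu=2^\mu$ coherent sets, and we may give them pairwise distinct labels $\ell(\sigma)\in L$.

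\begin{definition}
For each coherent $\sigma$, choose $x_\sigma\in\bigcap_{e\in\sigma}O_e$. If $Q$ has isolated witnesses, choose it either to be isolated or to lie in $\bigcap_{e\in\sigma}V_e$. Let $z_\sigma\in Z$ be the extension of $c_\sigma$ with value $\ell(\sigma)$ at all positions outside $\Pi(H_\sigma)$.

We say that $\sigma$ {\bf accepts} $p\in Q$ if $V_e\subseteq V_p$ for some $e\in\sigma$.
\end{definition}

Observe that $\sigma$ accepts $q_e$ for every $e\in\sigma$, and that the pairs accepted by $\sigma$ form a consistent set.

\begin{lemma}\label{accept}
Let $\sigma$ be coherent.
\begin{enumerate}
\item If $p\in Q\cap H_\sigma$ and $x_\sigma\in V_p$, then $\sigma$ accepts $p$.
\item If $e\in\sigma$ and $x_\sigma\notin V_e$, then $q_e^*\notin H_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first item, there is $e\in\sigma$ with $p=q_e$ or $p\in F_e$. The former case is immediate. In the latter, $x_\sigma\in O_e\cap V_p$, so $V_e\subseteq O_e\subseteq V_p$ by the definition of a tag.

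For the second, suppose that $q_e^*\in H_\sigma$. Then $q_e\in F_{e'}$ for some $e'\in\sigma$. By coherence $V_{e'}$ meets $V_e$, so $O_{e'}\subseteq V_e$. This gives $x_\sigma\in V_e$.
\end{proof}

Our evidence sets are obtained by enlarging the cores so that they reach the selected points. If $x$ is isolated in $X$, we write $p_x$ for the pair $(\{x\},\{x\})$, which belongs to every pair base.

\begin{definition}
Suppose that $\sigma$ is coherent, $e\in\sigma$ and $x_\sigma\notin V_e$. The {\bf patch} of $e$ for $\sigma$ is
\[W(e,\sigma)=\{x_\sigma\}\times[z_\sigma\res\Pi(H)],\]
where $H=H_e\cup\{q_e^*,p_{x_\sigma}\}$ if $x_\sigma$ is isolated, and $H=\Lambda$ otherwise. Let $E_e$ be the union of $M_e$ and all patches of $e$.
\end{definition}

Patches are closed, and they are open if $Q$ has isolated witnesses. Directly from the definition, we have
\begin{equation}\label{sandwich}
M_e\subseteq E_e\subseteq O_e\times[c_e],
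\end{equation}
and, for every coherent $\sigma$,
\begin{equation}\label{witness}
(x_\sigma,z_\sigma)\in\bigcap_{e\in\sigma}E_e.
\end{equation}
The danger is that the sets $E_e$ may have the fip even when their cores do not. The labels limit the ways in which this can happen.

\begin{lemma}\label{meet}
\begin{enumerate}
\item If $W(e,\sigma)$ meets $W(e',\sigma')$, then $\sigma=\sigma'$.
\item If $W(e,\sigma)$ meets $M_{e'}$, then $\sigma$ accepts $q_{e'}$ or $\ell(\sigma)=c_{e'}(\{q_e^*,q_{e'}\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(x,z)$ lies in both patches. Then $x=x_\sigma=x_{\sigma'}$ and $x\notin V_e\cup V_{e'}$. Choose $p\in Q$ such that $V_p$ contains $x$ and misses $V_e\cup V_{e'}$, taking $p=p_x$ if $x$ is isolated. Neither $\sigma$ nor $\sigma'$ accepts $p$, so $p\notin H_\sigma\cup H_{\sigma'}$ by Lemma \ref{accept}.1. Both patches prescribe the label at the position $\{p\}$, and therefore $\ell(\sigma)=z(\{p\})=\ell(\sigma')$.

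Next suppose that $(x,z)\in W(e,\sigma)\cap M_{e'}$ and that $\sigma$ does not accept $q_{e'}$. Since $x_\sigma=x\in V_{e'}\setminus V_e$, Lemma \ref{accept} shows that neither $q_{e'}$ nor $q_e^*$ lies in $H_\sigma$. So $z_\sigma$ has value $\ell(\sigma)$ at the position $\{q_e^*,q_{e'}\}$. At this position, $z$ agrees both with $z_\sigma$ and with $c_{e'}$.
\end{proof}

\begin{lemma}\label{closed}
Each $E_e$ is closed.
\end{lemma}

\begin{proof}
Let $(x,z)\notin E_e$. If $z\notin[c_e]$, then $X\times(Z\setminus[c_e])$ is a neighborhood that misses $E_e$. Otherwise $x\notin V_e$, and Lemma \ref{small} gives a tag $e'$ with $(x,z)\in M_{e'}$ and $V_{e'}\cap V_e=\varnothing$. No coherent set containing $e$ accepts $q_{e'}$. By Lemma \ref{meet}.2 and the injectivity of $\ell$, at most one patch of $e$ meets $M_{e'}$. Removing this closed set from $M_{e'}$ leaves a neighborhood of $(x,z)$ that misses $E_e$.
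\end{proof}

We can now analyze the families with the fip. Either they have been anticipated by a coherent set, or they concentrate on a single patch.

\begin{lemma}\label{flat}
The family of all sets $E_e$ is flat.
\end{lemma}

\begin{proof}
Let $\tau$ be a non-empty set of tags such that $\{E_e:e\in\tau\}$ has the fip. If $\tau$ is coherent, \eqref{witness} provides a common point. Otherwise, fix a finite $\tau_0\subseteq\tau$ with $\bigcap_{e\in\tau_0}M_e=\varnothing$, and let $K=\bigcap_{e\in\tau_0}E_e$.

We claim that finitely many patches cover $K$. Any $(x,z)\in K$ lies in some patch $W(e,\sigma)$ with $e\in\tau_0$. By \eqref{sandwich}, $z\in[c_{e'}]$ for all $e'\in\tau_0$, so we must have $\bigcap_{e'\in\tau_0}V_{e'}=\varnothing$. Hence there is $e'\in\tau_0$ such that $\sigma$ does not accept $q_{e'}$. In particular $e'\notin\sigma$, and by Lemma \ref{meet}.1, $(x,z)$ lies in no patch of $e'$. It therefore lies in $M_{e'}$, and Lemma \ref{meet}.2 yields
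\[\ell(\sigma)=c_{e'}(\{q_e^*,q_{e'}\}).\]
Thus the patch is determined by the pair $(e,e')\in\tau_0\times\tau_0$, which proves the claim.

It follows that one patch $W=W(e_0,\sigma)$ meets every finite intersection of the sets $E_e$ with $e\in\tau$. Consider any $e\in\tau$. If $x_\sigma\in V_e$, then no patch of $e$ meets $W$, so $E_e\cap W=M_e\cap W$. If $x_\sigma\notin V_e$, then $M_e$ misses $W$, and Lemma \ref{meet}.1 gives $e\in\sigma$ and $E_e\cap W=W(e,\sigma)\cap W$. In both cases $E_e\cap W$ has the form $\{x_\sigma\}\times[c]$. These sets have the fip, so they have a common point.
\end{proof}

The preceding lemmas add up to our representation theorem.

\begin{theorem}\label{rep}
If $X$ has a clopen flat pair base $Q$, then there is a flat space $Z$ such that $X\times Z$ is cocompact. If $Q$ has isolated witnesses, then $X\times Z$ is flat.
\end{theorem}

\begin{proof}
The sets $E_e$ form an evidence base by Lemma \ref{small} and \eqref{sandwich}. They are closed by Lemma \ref{closed}, and they form a flat family by Lemma \ref{flat}. If $Q$ has isolated witnesses, they are unions of open sets.
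\end{proof}

\begin{corollary}\label{char}
For a zero-dimensional space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has a flat pair base;
\item $X\times Z$ is cocompact for some space $Z$;
\item $X$ is a retract of a flat space;
\item $X$ is a retract of a space that is Scott-domain representable, cocompact or base-compact.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of items 2 and 3 implies item 4, and item 4 implies item 1 by Lemmas \ref{pairs} and \ref{scott}. Assume item 1, and use Lemma \ref{pairs}.3 to obtain a clopen flat pair base $Q$. Theorem \ref{rep} gives item 2.

For item 3, we use a Wallman-style extension. Let $\Sigma$ consist of the maximal consistent $S\subseteq Q$ with $\bigcap_{q\in S}V_q=\varnothing$. On the disjoint union $Y=X\cup\Sigma$, put $B_q=V_q\cup\{S\in\Sigma:q\in S\}$. Take as a base the singletons of elements of $\Sigma$ and the non-empty finite intersections of sets $B_q$. Finitely many $B_q$ intersect exactly when the corresponding $V_q$ do. So if $x\in X\setminus V_q$, some $B_p$ contains $x$ and misses $B_q$. It follows that all basic sets are clopen, that $Y$ is Hausdorff, and that $X$ is a subspace. The base is flat, because a consistent set whose sets $V_q$ have no common point extends to an element of $\Sigma$. Finally, fix $X$ pointwise and send each $S\in\Sigma$ to a point of $\bigcap_{q\in S}O_q$. This maps each $B_q$ into $O_q$, so it is a continuous retraction.
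\end{proof}

\section{Combinatorial preliminaries}\label{combinatorics}

It remains to find a space whose margins of error are indispensable. The plan is to arrange isolated points in levels, so that a family which is consistent at level $n+1$ has a witness at level $n$. A pair base can leave these witnesses in its margins. A flat base has to include them in its evidence sets, and this will create consistent families at level $n$, then at level $n-1$, and so on, until no level is left. This section prepares the pattern that drives the descent, and a way of placing it where a given base cannot avoid it.

\begin{definition}
Let $T$ be the set of finite sequences $s=((i_0,j_0),\dots,(i_{n-1},j_{n-1}))$ of pairs of natural numbers with $i_m<j_m$ for all $m<n$. We write $|s|=n$. The elements of the countable set $R=T\times\N$ are called {\bf roles}. For $s$ as above and $j\in\N$, put
\begin{align*}
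\stem(s)&=\{(s\res m,i_m):m<n\},\\
\cell(s)&=\stem(s)\cup\{(t,i)\in R:s\subseteq t\},\\
\supp(s,j)&=\bigcup_{i<j}\cell(s\cat(i,j)).
\end{align*}
\end{definition}

Note that $\stem(s\cat(i,j))=\stem(s)\cup\{(s,i)\}$.

\begin{lemma}\label{roles}
\begin{enumerate}
\item If $i<j$, then $\cell(s\cat(i,j))\subseteq\supp(s,j)\subseteq\cell(s)$.
\item Let $\Delta\subseteq R$ and $m\in\N$. If each finite subset of $\Delta$ is contained in $\cell(s)$ for some $s$ of length $m$, then the same holds for $\Delta$.
\item Let $s=((i_0,j_0),\dots,(i_{n-1},j_{n-1}))$. If $\supp(t,j)$ contains $(s,i)$ for infinitely many $i$, then $(t,j)=(s\res m,j_m)$ for some $m<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from the definitions. For the second, if $\Delta$ contains a role $(t,i)$ with $|t|\ge m$, then $t\res m$ is the only sequence of length $m$ whose cell contains that role, so $\Delta\subseteq\cell(t\res m)$. Otherwise each finite subset of $\Delta$ lies in a stem with $m$ elements, and $\Delta$ is itself finite. For the third, $\supp(t,j)$ is a finite union of cells and stems are finite. Hence $s$ extends $t\cat(i',j)$ for some $i'<j$.
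\end{proof}

Each point of a large set $A$ will play one role at each of infinitely many sites. Let $\lambda=\beth_\omega$. A {\em site} is an element $g=(u,\alpha)$ of $\Gamma=\lambda^{<\omega}\times\lambda$, and its {\em height} is the length of $u$.

We need two facts from set theory. First, $2^\lambda=\lambda^{\aleph_0}$, since a subset of $\lambda$ is determined by its intersections with the cardinals $\beth_n$. Second, we use Hajnal's free set theorem \cite{Hajnal} in the following form: if $\Psi(\alpha)$ is a countable subset of $\lambda$ for each $\alpha<\lambda$, then there is an infinite $I\subseteq\lambda$ such that $\beta\notin\Psi(\alpha)$ for all distinct $\alpha,\beta\in I$. The next lemma is a diagonal argument in the spirit of Shelah's black boxes \cite{Shelah}.

\begin{lemma}\label{sites}
There is a set $A$, together with a site $g_k(a)$ of height $k$ and a role $r_k(a)$ for all $a\in A$ and $k\in\N$, such that:
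\begin{enumerate}
\item If $a\neq b$, then $g_k(a)=g_k(b)$ for only finitely many $k$.
\item For every $\kappa:A\to\N$ there are $k\in\N$, a site $g$ and points $(a_r)_{r\in R}$ with
\[\kappa(a_r)=k,\qquad g_k(a_r)=g,\qquad r_k(a_r)=r,\]
and with $g_m(a_r)\neq g_m(a_{r'})$ whenever $m\neq k$ and $r\neq r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the set of pairs $(f,\Phi)$, where $f:\Gamma\to R$ and $\Phi$ assigns to each site $g$ a countable subset of $\Gamma\setminus\{g\}$. Then $|A|\le2^\lambda=\lambda^{\aleph_0}$, so we can choose pairwise distinct sequences $u_a\in\lambda^\omega$ for $a\in A$.

Fix $a=(f,\Phi)$. For $\alpha<\lambda$, let $\Psi(\alpha)$ be the set of second coordinates of sites in $\bigcup_k\Phi(u_a\res k,\alpha)$. Choose distinct $\alpha_0,\alpha_1,\dots$ from a free set for $\Psi$, and define
\[g_k(a)=(u_a\res k,\alpha_k),\qquad r_k(a)=f(g_k(a)).\]
Then $g_m(a)\notin\Phi(g_k(a))$ for all $m$ and $k$. The first item holds because the $u_a$ are distinct.

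Now let $\kappa:A\to\N$. Call a site $g$ of height $k$ {\em rich} if, for each role $r$ and each countable $C\subseteq\Gamma\setminus\{g\}$, there is $a\in A$ such that $\kappa(a)=k$, $g_k(a)=g$, $r_k(a)=r$, and $g_m(a)\notin C$ for all $m$. Suppose that no site is rich. For each $g$, choose a role $f(g)$ and a set $\Phi(g)$ for which the condition fails. Put $a=(f,\Phi)$, $k=\kappa(a)$ and $g=g_k(a)$. By construction, $a$ satisfies the condition at $g$ for $f(g)$ and $\Phi(g)$, a contradiction.

So there is a rich site $g$. Enumerate $R$ in order type $\omega$ and choose the $a_r$ in turn, letting $C$ consist of the sites other than $g$ that belong to the points already chosen.
\end{proof}

\section{The counterexample}\label{example}

Fix $A$, $g_k$ and $r_k$ as in Lemma \ref{sites}.

\begin{definition}
Let $D$ be the set of triples $(g,s,j)\in\Gamma\times T\times\N$ such that $|s|$ is at most the height of $g$. For $a\in A$ and $n\in\N$, put
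\[N(a,n)=\{a\}\cup\{(g_k(a),s,j):n\le|s|\le k\text{ and }r_k(a)\in\supp(s,j)\}.\]
The space $X$ is the disjoint union $A\cup D$, where the points of $D$ are isolated and the sets $N(a,n)$ form a neighborhood base at $a$.
\end{definition}

The length of $s$ is what we earlier called the level of the point $(g,s,j)$.

\begin{lemma}\label{moore}
The sets $N(a,n)$ are clopen, and $X$ is a scattered, zero-dimensional Moore space.
\end{lemma}

\begin{proof}
Let $a\neq b$, and let $m$ exceed every $k$ with $g_k(a)=g_k(b)$. Then $N(a,0)\cap N(b,m)=\varnothing$. So each $N(a,n)$ is closed as well as open. A point $(g,s,j)$ lies in no $N(a,n)$ with $n>|s|$. It follows that $X$ is $T_1$ and zero-dimensional, and that the covers $\{N(a,n):a\in A\}\cup\{\{d\}:d\in D\}$, for $n\in\N$, form a development. The space is scattered because $D$ consists of isolated points and $A$ is discrete.
\end{proof}

Let us first check that a margin of one level suffices.

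\begin{lemma}\label{haspairs}
The pairs $(\{d\},\{d\})$ for $d\in D$, together with the pairs $q(a,n)=(N(a,n),N(a,n-1))$ for $a\in A$ and $n\ge1$, form a clopen flat pair base with isolated witnesses.
\end{lemma}

\begin{proof}
They clearly form a clopen pair base. Let $S$ be consistent. If $S$ contains a pair $(\{d\},\{d\})$, then $d\in\bigcap_{q\in S}V_q$. So we may write $S=\{q(a,n):(a,n)\in I\}$. If only one point $a$ occurs in $I$, then $a\in\bigcap_{q\in S}V_q$.

Suppose that two distinct points occur. They share only finitely many sites. Hence there is one site $g$, say of height $k$, such that any finitely many of the sets $N(a,n)$ with $(a,n)\in I$ have a common point of the form $(g,s,j)$. In particular, $g_k(a)=g$ and $n\le k$ for all $(a,n)\in I$. Let $m\ge1$ be the largest $n$ that occurs in $I$, and let $\Delta=\{r_k(a):(a,n)\in I\}$.

Take a finite subset of $I$, and enlarge it to include a pair with second coordinate $m$. The corresponding sets have a common point $(g,s,j)$ with $|s|\ge m$. By Lemma \ref{roles}.1, the corresponding roles lie in $\supp(s,j)\subseteq\cell(s\res m)$. Lemma \ref{roles}.2 now gives a sequence $t\cat(i',j')$ of length $m$ such that
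\[\Delta\subseteq\cell(t\cat(i',j'))\subseteq\supp(t,j').\]
As $|t|=m-1$, the isolated point $(g,t,j')$ lies in $N(a,n-1)$ for every $(a,n)\in I$.
\end{proof}

Next we carry out the descent.

\begin{proposition}\label{notflat}
For each $a\in A$, let $U_a$ be a neighborhood of $a$ contained in $N(a,0)$. Then $\{U_a:a\in A\}$ is not flat.
\end{proposition}

\begin{proof}
Suppose that it is flat. Choose $\kappa(a)$ with $N(a,\kappa(a))\subseteq U_a$, and take $k$, $g$ and $(a_r)_{r\in R}$ from Lemma \ref{sites}.2. Write $U_r$ for $U_{a_r}$. Two of the points $a_r$ share no site other than $g$. Consequently:
\begin{quote}
$(*)$ If $\Delta\subseteq R$ has at least two elements, then each point of $\bigcap_{r\in\Delta}U_r$ has the form $(g,t,j)$ with $\Delta\subseteq\supp(t,j)$.
\end{quote}

Call $s\in T$ {\em good} if there is an infinite $J\subseteq\N$ such that the sets $U_r$ with $r\in\stem(s)\cup(\{s\}\times J)$ have the fip. By flatness, these sets then have a common point. We show by downward induction on $|s|$ that every $s$ with $|s|\le k$ is good.

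First let $|s|=k$. For $j\ge1$, the set $\supp(s,j)$ contains $\stem(s)$ and all $(s,i)$ with $i<j$. So $(g,s,j)\in N(a_r,k)\subseteq U_r$ for all these roles $r$, and we can take $J=\N$.

Now let $s=((i_0,j_0),\dots,(i_{n-1},j_{n-1}))$ with $n<k$. For $i<j$, the sequence $s\cat(i,j)$ is good; let $d_{ij}$ be a common point of a family witnessing this. Then
\begin{equation}\label{dij}
d_{ij}\in U_r\quad\text{for all }r\in\stem(s)\cup\{(s,i)\}.
\end{equation}
By $(*)$ and Lemma \ref{roles}.3, either $d_{ij}=(g,s\res m,j_m)$ for some $m<n$, or $d_{ij}=(g,s,j)$. Give the pair $\{i,j\}$ the color $m$ in the first case and the color $n$ in the second. By Ramsey's theorem, there is an infinite $J\subseteq\N$ all of whose pairs have the same color. Given a non-empty finite $J_0\subseteq J$, choose $j\in J$ above $\max J_0$. Then $d_{ij}$ is the same point for all $i\in J_0$. By \eqref{dij}, it lies in $U_r$ for all $r\in\stem(s)\cup(\{s\}\times J_0)$. Thus $s$ is good.

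In particular, the empty sequence is good. By $(*)$, some set $\supp(t,j)$ contains infinitely many roles $(\varnothing,i)$. This contradicts Lemma \ref{roles}.3 with $n=0$.
\end{proof}

\subsection{The product theorem}

All the pieces of our main result are now in place.

\begin{theorem}\label{main}
There are a scattered, zero-dimensional Moore space $X$ and a zero-dimensional Hausdorff space $Z$ such that
\begin{enumerate}
\item $Z$ and $X\times Z$ are flat, and hence are represented by algebraic Scott domains and are regularly cocompact, cocompact and base-compact;
\item $X$ is not Scott-domain representable, regularly cocompact, cocompact or base-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the space of Lemma \ref{moore}. By Lemma \ref{haspairs} and Theorem \ref{rep}, there is a flat space $Z$ such that $X\times Z$ is flat. The first item follows with Lemma \ref{scott}.1.

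Any evidence base for $X$ contains sets $U_a$ as in Proposition \ref{notflat}, and a subfamily of a flat family is flat. So $X$ has no flat evidence base. It is therefore not cocompact or regularly cocompact, and by Lemma \ref{scott}.2 it is not Scott-domain representable. Finally, each such $U_a$ is closed, since $N(a,0)$ is closed and $N(a,0)\setminus U_a$ consists of isolated points. Choosing the $U_a$ from a base that witnesses base-compactness would thus again produce a flat family.
\end{proof}

\section{An extension to subcompactness}\label{subcompact}

One Amsterdam property is missing from Theorem \ref{main}. Subcompactness concerns inclusions between basic sets, and inclusions can be controlled by labels alone. Here we can stay very close to \cite{BFP}, where functions into $\{0,1\}$ make a derived order agree with a prescribed one.

The appropriate general structures are due to Fleissner and Yengulalp \cite{FY13,FY15}. They showed that a $T_1$ space $X$ is domain representable if and only if there are a set $I$, a transitive relation $\prec$ on $I$, and non-empty open sets $B(p)$ for $p\in I$, such that
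\begin{enumerate}
\item[(a)] the sets $B(p)$ form a base;
\item[(b)] $p\prec q$ implies $B(q)\subseteq B(p)$;
\item[(c)] for each $x\in X$, the set $\{p:x\in B(p)\}$ is directed by $\prec$; and
\item[(d)] if $J\subseteq I$ is directed by $\prec$, then $\bigcap_{p\in J}B(p)\neq\varnothing$.
\end{enumerate}

\begin{theorem}\label{cube}
A regular $T_1$ space $X$ is domain representable if and only if $X\times\{0,1\}^I$ is subcompact for some set $I$, where the cube has its usual product topology.
\end{theorem}

\begin{proof}
Subcompact spaces are domain representable \cite{FY15}, and so are their retracts \cite{OV}. This gives one direction.

For the other, take $(I,\prec,B)$ as above, and write $p\preceq q$ if $p\prec q$ or $p=q$. Consider the sets $B(q)\times[c]$, where $c$ is a finite partial function from $I$ to $\{0,1\}$, $q\in\operatorname{dom}c$, and
\begin{equation}\label{memory}
\text{if }p\in\operatorname{dom}c\text{ and }B(q)\subseteq B(p),\text{ then }p\preceq q.
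\end{equation}
These form a base. Indeed, let $B(p_0)\times[f\res F]$ be a basic neighborhood of $(x,f)$, where we may assume that $p_0\in F$. By (c), there is $q$ with $x\in B(q)$ and with $p\preceq q$ for all $p\in F$ such that $x\in B(p)$. Then $c=f\res(F\cup\{q\})$ satisfies \eqref{memory}, and $B(q)\times[c]$ is a smaller neighborhood.

Let $\mathcal F$ be a regular filter base of such sets, and fix a presentation $B(q_U)\times[c_U]$ for each $U\in\mathcal F$. If $U'\subseteq U$, then $B(q_{U'})\subseteq B(q_U)$ and $c_U\subseteq c_{U'}$, so $q_U\preceq q_{U'}$ by \eqref{memory}. Thus $\{q_U:U\in\mathcal F\}$ is directed by $\preceq$. It either has a greatest element or is directed by $\prec$, so the sets $B(q_U)$ have a common point by (b) or (d). The functions $c_U$ are pairwise compatible, and therefore $\bigcap\mathcal F\ne\varnothing$.
\end{proof}

\begin{corollary}
Neither Scott-domain representability nor any of the four Amsterdam properties passes from a product to its factors. Subcompactness is not even preserved by maps that are both open and perfect.
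\end{corollary}

\begin{proof}
Fleissner and Yengulalp \cite{FY15}, extending a space of Debs, constructed a regular domain representable space that is not subcompact. By Theorem \ref{cube}, its product with some Cantor cube is subcompact, and the projection along a compact factor is open and perfect. The other cases are covered by Theorem \ref{main}.
\end{proof}

\section{Concluding remarks}\label{conclusion}

In evidence logic, a general model and its labeled cover satisfy the same formulas, and the representation theorem serves to prove completeness. In topology, we have used the same construction to show that a space and its labeled cover can differ. The product $X\times Z$ has room to give each consistent body of evidence a witness of its own, whereas in $X$ these witnesses are forced to coincide.

Several questions are not settled by our arguments:

\begin{itemize}
\item {\em All factors}: Corollary \ref{char} identifies the zero-dimensional retracts of Scott-domain representable spaces. Is each of them a factor of such a space? We have shown this only when there are isolated witnesses.

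\item {\em Beyond dimension zero}: Lemma \ref{small} uses the fact that the sets $V_p$ have no boundary. Is every regular space with a flat pair base a factor of a cocompact space?

\item {\em Simpler label spaces}: Can $Z$ in Theorem \ref{main} be compact, or metrizable?

\item {\em Smaller examples}: Our space $X$ has cardinality $2^{\beth_\omega}$. Is there one with the cardinality of the continuum?
\end{itemize}

\end{document}
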